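# Solving SAT with Shallow Backdoors to q-Horn

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong backdoor of a CNF formula is a set of variables all of whose instantiations lead into a tractable base class. Backdoor depth (Mählmann, Siebertz and Vigny, MFCS 2021) refines backdoor size by treating connected components in parallel, so a formula of constant depth may need arbitrarily many backdoor variables. Dreier, Ordyniak and Szeider (JCSS 2024) proved that SAT is fixed-parameter tractable in the backdoor depth to each of the classes Horn, dual Horn and 2CNF. They left open combinations of these classes and the larger class of q-Horn formulas, which also contains all renamable Horn formulas.

We show that SAT is fixed-parameter tractable in the backdoor depth to q-Horn, with no bound on the length of clauses. Unless FPT = W[1], this depth has no fixed-parameter approximation of any ratio, so the algorithm has to work without finding the backdoor. It can be described in terms resembling the scattered classes and forbidden sets of Ganian, Ramanujan and Szeider (TALG 2017). For every weighting of the variables, a shallow backdoor contains a small backdoor into the scattered class whose components are q-Horn or light. Using this fact, we either solve the formula or construct forbidden sets that a backdoor must hit earlier and earlier. We also show that SAT is fixed-parameter tractable in the backdoor treewidth to q-Horn.

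## 1 Introduction

Propositional satisfiability (SAT) is NP-complete, but it can be decided in polynomial time for several syntactic classes of formulas. The best known are Horn, dual Horn and 2CNF. The class of *q-Horn* formulas of Boros, Crama and Hammer [5] contains all three. It is closed under flipping the signs of variables and under variable-disjoint unions.

Backdoors [24] extend such a class to the formulas near it. A set of variables is a *strong backdoor* if each assignment to it leaves a formula in the base class. Its size is a coarse measure of distance: a disjoint union of many small formulas is easy, and may still have only large backdoors. *Backdoor depth* [21] corrects this. One assigns a variable, splits the result into connected components, and continues in each component separately. The depth is the number of rounds needed to reach the base class. Later variables may depend on earlier values, and a satisfied clause no longer connects anything.

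Dreier, Ordyniak and Szeider [10] showed that SAT is fixed-parameter tractable in the backdoor depth to Horn, to dual Horn and to 2CNF. They proposed heterogeneous and scattered combinations of these classes as the next targets, and beyond them q-Horn. Their method starts from a single clause that witnesses non-membership in the base class. For q-Horn no single clause does this, and minimal witnesses can be arbitrarily large.

Our main result settles the problem for q-Horn, and thereby for all combinations of the three classes.

**Theorem 1.** *There is an algorithm that takes a CNF formula $F$ of size $n$ and an integer $d$, runs in time $2^{2^{O(d^2)}}n^{O(1)}$, and either decides whether $F$ is satisfiable or correctly reports that the backdoor depth of $F$ to q-Horn exceeds $d$.*

As an example, take the clause $z\vee x_1\vee\dots\vee x_m\vee\bar y_1\vee\dots\vee\bar y_m$ together with the clauses $z\vee a_i\vee b_i\vee c_i$ and $z\vee\bar a_i\vee\bar b_i\vee\bar c_i$ for $1\le i\le m$. Its depth to q-Horn is at most 2. Every strong backdoor to q-Horn has at least $m$ variables, and the depth to each of Horn, dual Horn and 2CNF is at least $m-1$.

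The algorithms of [10] first approximate the backdoor and then evaluate it. This is not possible here: unless FPT = W[1], the depth to q-Horn cannot be approximated in FPT time within any computable function (Proposition 1).

We also treat *backdoor treewidth* [12], the other established refinement of backdoor size.

**Theorem 2.** *There is an algorithm that takes a CNF formula $F$ of size $n$ and an integer $t$, runs in time $2^{2^{\mathrm{poly}(t)}}n^{O(1)}$, and either decides whether $F$ is satisfiable or correctly reports that the backdoor treewidth of $F$ to q-Horn exceeds $t$.*

Our approach has parallels with the work of Ganian, Ramanujan and Szeider [11] on backdoors whose variables both repair constraints and disconnect them. They let each component belong to its own base class, which gives a *scattered class*. Their algorithm is guided by *forbidden sets* of constraints, which every backdoor must hit or disconnect. They bound both the size of the backdoor and the arity of the constraints. We have neither bound, and we use weights on the variables in their place. The algorithm of Theorem 1 has three parts.

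1. In Subsection 3.1 we use multiplicative weights to reduce the problem to a weighted one. Given weights on the variables, we must solve the formula or find forbidden sets that can be hit only in a set of small weight.
2. In Subsection 3.2 we find such sets in an implication digraph. If there are none, we branch on a few separators. The clauses of large weight can then all be satisfied without harming the others, and a 2CNF formula remains.
3. In Subsection 3.3 we strengthen the forbidden sets. A backdoor of small depth contains a small backdoor into the scattered class "q-Horn or light". Most of our forbidden sets avoid this small backdoor. If we enlarge such a set until it is heavy, the enlarged set must be hit at least one round earlier. This cannot happen $d$ times.

**Related Work.** Backdoors are surveyed in [16, 17]. Detecting strong backdoors is W[2]-hard for renamable Horn [16], for q-Horn [15], and for the union of Horn and dual Horn [14]. The more restrictive deletion backdoors to q-Horn can be found in FPT time [15, 23]. Backdoor depth was introduced for the class of variable-free formulas [21], and was then studied for the three classes above [10] and for finite constraint languages [9]. For their classes, the algorithms of [10] run in linear time and are faster than ours. Backdoor treewidth was studied for the same base classes in [12, 13]. For recent work on backdoors to bounded incidence treewidth, see [4, 8].

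We use several known ideas. Ranking obstructions by the depth they force follows [10, 21], although our construction is different. The implication digraph comes from [3, 6, 20], and autarkies come from [22]. The reweighting argument is standard [2], and Lemma 4 is a vertex version of Gupta's rounding for directed multicut [18].

## 2 Preliminaries

### 2.1 Satisfiability

A *clause* is a set of literals with no complementary pair. A *formula* is a finite family of clauses, and its *size* is the number of clauses plus the number of literal occurrences. We write $\mathrm{var}(\cdot)$ for the underlying variables. For clauses $c,c'$, let $\mathrm{clash}(c,c')$ be the set of variables that occur in them with opposite signs. To *decide* a formula is to determine correctly whether it is satisfiable.

For a partial assignment $\rho$, the formula $F[\rho]$ arises by deleting satisfied clauses and false literals. Clauses keep their identity under this operation, so duplicates are not merged. This affects none of the parameters below. A *part* of $F$ is a subfamily of some $F[\rho]$. Two clauses are adjacent if they share a variable, and *components* refer to this adjacency. *Unit propagation* repeatedly makes the literal of a one-literal clause true.

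A formula is *q-Horn* if it has a *certificate*. This is a map $\beta$ from literals to $\{0,\frac12,1\}$ such that $\beta(\ell)+\beta(\bar\ell)=1$ for all $\ell$, and $\sum_{\ell\in c}\beta(\ell)\le1$ for every clause $c$ [5, 6]. The class is closed under taking parts and variable-disjoint unions. Two clauses that clash in three variables have no common certificate.

The *implication digraph* $D(N)$ of a formula $N$ has the literals as vertices. For all distinct literals $a,b$ of a clause $c$, it has an arc $\bar a\to b$ labelled $c$. We write $a\Rightarrow b$ if there is a path from $a$ to $b$, possibly without arcs. Note that $a\Rightarrow b$ if and only if $\bar b\Rightarrow\bar a$. For an arc $\bar a\to b$ labelled $c$, every certificate satisfies

$$0\le\sum_{\ell\in c\setminus\{a,b\}}\beta(\ell)\le\beta(\bar a)-\beta(b).\tag{1}$$

Two literals are *equivalent in $N$* if each reaches the other along arcs labelled by two-literal clauses. If one variable of an equivalence class is assigned, unit propagation assigns the whole class or produces an empty clause.

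### 2.2 Parameterized Complexity

A problem with parameter $k$ is *fixed-parameter tractable* (FPT) if it can be solved in time $f(k)n^{O(1)}$ for a computable $f$. We use the standard bound $(\log n)^k\le k^{O(k)}n$. Logarithms are binary. The assumption FPT $\ne$ W[1] is used only in Proposition 1.

### 2.3 Backdoors, Backdoor Forests and Scattered Classes

A *strong backdoor* of $F$ into a class $\mathcal C$ is a set $B$ of variables such that $F[\tau]\in\mathcal C$ for all $\tau:B\to\{0,1\}$. The class is q-Horn unless we say otherwise. The *scattered class* $\mathcal C_1\oplus\mathcal C_2$ consists of the variable-disjoint unions of a formula in $\mathcal C_1$ and a formula in $\mathcal C_2$ [11].

A *backdoor forest* of $F$ is a rooted forest in which each node $\nu$ is labelled by a connected formula $F_\nu$, as follows.

- The roots are labelled by the components of $F$.
- If $F_\nu$ is q-Horn, then $\nu$ is a leaf.
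- Otherwise $\nu$ is an *inner node* and has a variable $x_\nu\in\mathrm{var}(F_\nu)$. Its children are labelled by the components of $F_\nu[x_\nu=0]$ and those of $F_\nu[x_\nu=1]$.

The *level* of a node is its number of proper ancestors. The forest has *depth at most $d$* if all inner nodes have level at most $d-1$. The *backdoor depth* of $F$ is the least depth of a backdoor forest. This is the recursive definition of [10, 21], unfolded. The depth is at most the size of any strong backdoor.

**Observation 1.** *In a backdoor forest of depth at most $d$, each clause belongs to at most $2^d$ leaves and to fewer than $2^d$ inner nodes.*

Indeed, a clause belongs to one root, and to at most two children of any node.

The *primal graph* $P$ of $F$ joins two variables if they occur in a common clause. The *torso* of $X\subseteq\mathrm{var}(F)$ arises from $P[X]$ by making the neighbourhood of each component of $P-X$ a clique. The *backdoor treewidth* of $F$ is the least treewidth of the torso of a strong backdoor [12].

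We end this section with the obstacle to approximation. The reduction follows those in [14, 16].

**Proposition 1.** *Let $g$ be computable. Unless FPT = W[1], no FPT algorithm distinguishes backdoor depth at most $d$ from backdoor depth greater than $g(d)$.*

*Proof.* The same statement holds for the size of a smallest hitting set [19]. Take a family of nonempty sets over a universe $U$, and replace each element by three copies. This preserves the optimum. Let $F$ have one positive clause for each set, and the clause $c_0=\{\bar u:u\in U\}$.

An assignment to a hitting set satisfies $c_0$ or satisfies all positive clauses. Hence every hitting set is a strong backdoor. Conversely, follow the path in a backdoor forest that always assigns 1 and retains $c_0$. A set that is never hit stays in the component of $c_0$ and clashes with it in three variables, which is impossible in a leaf. So the depth equals the size of a smallest hitting set. ∎

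## 3 Backdoor Depth to q-Horn

In this section we fix the input formula $F$, its size $n$, and $d\ge1$. We first define our forbidden sets and state the main technical lemma.

**Definition 1.** A *probe* of a formula $G$ is a pair $(T,O)$, where $T$ is a nonempty set of clauses of $G$ and $O\subseteq\mathrm{var}(T)$, such that

- every variable that occurs in $T$ with both signs lies in $O$, and
- $T$ is connected, even if only shared variables from $O$ count for adjacency.

A probe of a part of $G$ is also a probe of $G$. The reason is that all literals removed from its clauses are false under one assignment, so their variables occur in $T$ with one sign only. We therefore regard all probes as probes of $F$.

**Definition 2.** Consider a backdoor forest of $F$ of depth at most $d$. A node $\nu$ *carries* $(T,O)$ if all clauses of $T$ belong to $F_\nu$ and no proper ancestor of $\nu$ has its variable in $O$. The probe is *$j$-forbidden* if every node carrying it is an inner node of level at most $d-1-j$.

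In particular, a probe is 0-forbidden exactly when no leaf carries it. The algorithm does not know the forest and never tests these properties.

We use the constants

$$\zeta=\frac1{2d+2},\qquad\eta_d=1,\qquad\delta_j=\frac{\eta_j}{32},\qquad\eta_{j-1}=\frac{\zeta\,\delta_j}{2^{d+1}}.$$

For $0\le j\le d$, both $1/\eta_j$ and $1/\delta_j$ are at most $2^{O(d^2)}$.

**Lemma 1.** *There is an algorithm that takes $j\in\{0,\dots,d\}$ and a part $G$ of $F$, runs in time $2^{2^{O(d^2)}}n^{O(1)}$, and either decides $G$ or lists a probability distribution on probes $(T,O)$ of $G$ such that*

- *(a) $\Pr[x\in O]\le\eta_j$ for every variable $x$, and*
- *(b) for every backdoor forest of $F$ of depth at most $d$, the probe fails to be $j$-forbidden with probability at most $(j+1)\zeta$.*

We call this algorithm $\mathrm{Solve}_j$. It is deterministic. Let us first see how it gives the main theorem.

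*Proof of Theorem 1.* Run $\mathrm{Solve}_d(F)$. Suppose that it returns a distribution and that $F$ has a backdoor forest of depth at most $d$. Since $(d+1)\zeta=\frac12$, some probe is $d$-forbidden. But every probe is connected, so it is carried by a root, which has level 0. This is a contradiction. Hence, if the call does not decide $F$, we may report that the depth exceeds $d$. ∎

The next lemma plays the role of the "hit or disconnect" property of forbidden sets in [11].

**Lemma 2.** *If an inner node $\nu$ carries $(T,O)$ and $x_\nu\notin O$, then a child of $\nu$ carries $(T,O)$.*

*Proof.* The variable $x_\nu$ occurs in $T$ with at most one sign, so one of its values satisfies no clause of $T$. Under this value all variables of $O$ are still unassigned. Hence $T$ lies in one component. ∎

**Organization of the section.** Subsection 3.1 reduces Lemma 1 to a weighted problem. Subsection 3.2 solves that problem for $j=0$. Subsection 3.3 solves it for $j\ge1$ by calling $\mathrm{Solve}_{j-1}$, and bounds the running time. Whenever we verify (b), we fix an arbitrary backdoor forest of $F$ of depth at most $d$.

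### 3.1 Introducing weights

For a weight function $w$ on variables, we write $w(S)$ for the total weight of a set $S$ of variables. The weight of a clause, a formula or a set of literals is the weight of its set of variables.

> **$\mathrm{Weighted}_j$**
>
> *Instance:* A part $G$ of $F$ and nonnegative rational weights $w$ on $\mathrm{var}(G)$ of total 1.
>
> *Task:* Decide $G$, or list a distribution on probes of $G$ that satisfies (b) and $\mathbb E[w(O)]\le\eta_j/4$.

**Lemma 3.** *$\mathrm{Solve}_j(G)$ can be implemented by solving $O(\eta_j^{-1}\log n)$ instances of $\mathrm{Weighted}_j$ on $G$.*

*Proof.* Let $m=|\mathrm{var}(G)|$. If $m=0$, decide $G$ directly. Otherwise set $u_x=1$ for every variable and perform $R=\lceil2\log(2m)/\eta_j\rceil$ rounds. In round $i$, solve $\mathrm{Weighted}_j$ with $w$ proportional to $u$. Stop if this decides $G$. Otherwise let $p_{i,x}=\Pr[x\in O]$ under the returned distribution, and multiply each $u_x$ by $1+p_{i,x}$. After the last round, return the average of the $R$ distributions. It satisfies (b).

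Each round multiplies $\sum_xu_x$ by $1+\mathbb E[w(O)]\le1+\eta_j/4\le2^{\eta_j/2}$. Since $2^p\le1+p$ for $p\in[0,1]$, at the end we have

$$2^{\sum_ip_{i,x}}\le u_x\le m\,2^{R\eta_j/2}.$$

Hence $\frac1R\sum_ip_{i,x}\le\frac{\log m}R+\frac{\eta_j}2\le\eta_j$, which is (a). ∎

### 3.2 Solving the base case

This subsection solves $\mathrm{Weighted}_0$. We set aside the clauses of large weight and look for obstructions made of light paths in the implication digraph of the others. If there are none, a small separator destroys the remaining obstructions. Clauses of large weight may still conflict, but only when they clash in many variables, and such conflicts turn out to be harmless.

Put

$$\delta=\delta_0,\qquad L=2^{d+1}/\zeta,\qquad\alpha=\delta/(8L).$$

Since $L\ge16$, we have $10\alpha\le\delta$. Until the end of the subsection, $H$ denotes a part of $G$ whose variables all have weight at most $\alpha$.

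A clause of $H$ is *fat* if its weight is at least $\delta$, and *thin* otherwise. Two clauses $c,c'$ are *opposed* if $w(\mathrm{clash}(c,c'))\ge\delta$. Opposed clauses are both fat.

Let $D$ be the implication digraph of the thin clauses, on all literals over $\mathrm{var}(H)$. Each vertex gets the weight of its variable, so the total is at most 2. In $D$, paths and vertex sets are weighed by summing over their vertices. A pair $(s,t)$ of literals is *near* if $D$ has an $s$–$t$ path of weight less than $\delta$.

**Separators.** We can disconnect all pairs that are not near. The proof follows Gupta [18].

**Lemma 4.** *In polynomial time one can find a set $Y$ of at most $78/\delta^2$ vertices such that $(s,t)$ is near whenever $t$ is reachable from $s$ in $D-Y$.*

*Proof.* Start with $Y=\emptyset$. While some pair $(s,t)$ violates the conclusion, do the following. Let $Q$ be the set of vertices on $s$–$t$ walks in $D-Y$. For $v\in Q$, let $f(v)$ be the least weight of an $s$–$v$ path in $D$. Then $f(s)\le\delta/3$ and $f(t)\ge\delta$. For $\theta\in(\delta/3,2\delta/3]$, put

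$$S_\theta=\{v\in Q:f(v)-w(v)<\theta\le f(v)\}.$$

Every path inside $Q$ from a vertex with $f<\theta$ to a vertex with $f\ge\theta$ meets $S_\theta$, namely at its first vertex with $f\ge\theta$. A vertex $v$ belongs to $S_\theta$ for an interval of values of length at most $w(v)$. By averaging, one of these linearly many separators has size at most $3w(Q)/\delta$. Add it to $Y$, and charge $3w(v)/\delta$ to each $v\in Q$.

Let $\varphi(v)\le4$ be the weight of the vertices reachable from $v$ in $D-Y$ plus the weight of those that reach $v$. We claim that the step lowers $\varphi(v)$ by at least $\delta/3$ for each $v\in Q\setminus S_\theta$. Note that before the step, every path of $D-Y$ between vertices of $Q$ lies in $Q$.

- If $f(v)<\theta$, take a $v$–$t$ path and its last vertex $u$ with $f(u)<\theta$. The vertices after $u$ weigh at least $f(t)-f(u)>\delta/3$. None of them is reachable from $v$ after the step.
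- If $f(v)\ge\theta$, take an $s$–$v$ path. Its initial segment up to the first vertex with $f\ge\theta$ weighs at least $\theta$. No vertex of this segment reaches $v$ after the step.

So each vertex is charged at most $12/\delta+1\le13/\delta$ times, and $|Y|\le2\cdot\frac3\delta\cdot\frac{13}\delta$. ∎

**Forbidden sets.** We use two kinds of obstruction.

**Definition 3.** A *triple* is a thin clause $c$ with three distinct literals $\ell_1,\ell_2,\ell_3$ such that each pair $(\ell_i,\bar\ell_i)$ is near. A *conflict* is a tuple $(c,p,c',p')$ in which $c,c'$ are fat clauses that are not opposed, $p\in c$, $p'\in c'$, and $(p,\overline{p'})$ is near. We allow $c=c'$.

For the analysis, fix a certificate $\beta_\nu$ at each leaf $\nu$ of the forest. Call $p$ *exceptional in $c$* if, at some leaf $\nu$ containing $c$, the literal $p$ is still present in $c$ and $\beta_\nu(p)>0$. Each leaf contributes at most two such literals. By Observation 1, a clause has at most $2^{d+1}$ exceptional literals.

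**Lemma 5.** *From a triple or a conflict one can compute in polynomial time a probe $(T,O)$ of $H$ with $w(O)\le5\delta$. For a triple, the probe is 0-forbidden. For a conflict $(c,p,c',p')$, it is 0-forbidden unless $p$ is exceptional in $c$ or $p'$ is exceptional in $c'$.*

*Proof.* Choose paths that witness nearness, and call their variables *links*. The links weigh at most $3\delta$. We form a sequence of clauses, with repetitions allowed, in which a path stands for the sequence of its arc labels. For a triple with paths $W_1,W_2,W_3$, take $W_1,c,W_2,c,W_3$. For a conflict with path $W$, take $c,W,c'$. The sequence has at most five *blocks*, each a path or a single clause. Consecutive clauses share a link, and no two clauses are opposed.

A variable *crosses* a contiguous subsequence if it is not a link and occurs there with both signs. Every nonempty contiguous subsequence gives a probe: $T$ is its set of clauses, and $O$ consists of its crossing variables and the links that occur in it.

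*Case 1: at most five variables cross the whole sequence.* Take the probe of the whole sequence. Then $w(O)\le3\delta+5\alpha\le5\delta$. Suppose that a leaf with certificate $\beta$ carries it. All links are present at this leaf, so by (1), $\beta$ does not increase along the chosen paths.

For a triple we get $\beta(\ell_i)\ge\beta(\bar\ell_i)$. Hence $\beta(\ell_i)\ge\frac12$ for three literals of $c$, which is impossible. For a conflict we get $\beta(p)\ge1-\beta(p')$. Hence one of $p,p'$ is exceptional in its clause.

*Case 2: at least six variables cross the whole sequence.* Take the probe of a minimal contiguous subsequence with at least six crossing variables. At most five of them still cross when the first clause is dropped, and at most five when the last is dropped. All others lie in the clash set of the first and last clause. Hence $w(O)\le3\delta+10\alpha+\delta\le5\delta$.

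Suppose that a leaf with certificate $\beta$ carries this probe. Sum $\beta$ over all occurrences of crossing variables in the subsequence. Each crossing variable contributes at least 1, so the sum is at least 6. A block consisting of a single clause contributes at most 1. A contiguous piece of a path also contributes at most 1, because the right-hand sides of (1) telescope. So the sum is at most 5, a contradiction. ∎

To handle conflicts, consider the following linear system. It has a variable $y_{c,p}\ge0$ for each literal $p$ of each fat clause $c$.

$$\sum_{p\in c}y_{c,p}\le L\ \text{ for each fat }c,\qquad y_{c,p}+y_{c',p'}\ge1\ \text{ for each conflict }(c,p,c',p').\tag{2}$$

**Lemma 6.** *In polynomial time one can find one of the following:*

1. *a distribution on probes of $H$, each with $w(O)\le5\delta$, that satisfies (b) for $j=0$; or*
2. *sets $E(c)\subseteq c$ of weight at most $\delta/4$, one for each fat clause, such that every conflict $(c,p,c',p')$ has $p\in E(c)$ or $p'\in E(c')$.*

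*Proof.* If (2) has a solution, let $E(c)=\{p:y_{c,p}\ge\frac12\}$. This set weighs at most $2L\alpha=\delta/4$, and we have the second outcome.

Otherwise, linear programming duality gives in polynomial time a distribution on conflicts such that $\mathbb E[y_{c,p}+y_{c',p'}]<1$ for every $y\ge0$ satisfying the first group of inequalities. One such $y$ takes the value $1/\zeta$ on exceptional occurrences and 0 elsewhere. So with probability greater than $1-\zeta$, neither literal of the conflict is exceptional in its clause. Apply Lemma 5 to each conflict. ∎

**Satisfying the fat clauses.** The next lemma finishes the formula once the obstructions are gone.

**Lemma 7.** *Let $N\cup M$ be a formula in which each clause of $N$ has at least two literals, and each $c\in M$ has a given nonempty subset $\mathrm{bulk}(c)\subseteq c$. Take reachability and equivalence in $N$, and suppose that*

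- *(i) no clause of $N$ has three literals $\ell$ with $\ell\Rightarrow\bar\ell$, and*
- *(ii) whenever $c,c'\in M$, $p\in\mathrm{bulk}(c)$, $p'\in\mathrm{bulk}(c')$ and $p\Rightarrow\overline{p'}$, the set $\mathrm{bulk}(c)$ has two inequivalent literals whose complements lie in $\mathrm{bulk}(c')$.*

*Then $N\cup M$ can be decided in polynomial time.*

*Proof.* Condition (ii) with $c=c'$ shows that no bulk literal reaches its own complement.

We repeat the following step. If $M\ne\emptyset$, choose $c\in M$ and $p\in\mathrm{bulk}(c)$. If $M=\emptyset$, choose any unassigned literal $p$ with $p\not\Rightarrow\bar p$, and stop if there is none. Let $X$ be a strongly connected component of $D(N)$ that is reachable from $p$ and has no outgoing arcs. It has no complementary pair, since $p\Rightarrow\ell$ and $p\Rightarrow\bar\ell$ would give $p\Rightarrow\bar p$. Make all literals of $X$ true, and restrict the formula and the bulks accordingly.

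If a clause of $N$ contains a literal made false, then its other literals lie in $X$, and it has at least one. So each clause of $N$ is satisfied or untouched. The digraph only loses arcs, so inequivalent literals stay inequivalent. If two clauses of $M$ both survive, no variable on which they clash was assigned. Thus (i) and (ii) are preserved.

It remains to show that the bulks stay nonempty. Suppose that $c'\in M$ survives and that some $p'\in\mathrm{bulk}(c')$ is made false, that is, $\overline{p'}\in X$. We claim that before the step, all literals of $X$ were equivalent. Otherwise some arc $\bar a\to b$ inside $X$ is labelled by a clause with a third literal $e$. The arc $\bar a\to e$ gives $e\in X$. Since $b\Rightarrow\overline{p'}$, we obtain

$$p'\Rightarrow\bar b\to e\Rightarrow\overline{p'},$$

which is impossible for a bulk literal. This proves the claim.

Now $p\Rightarrow\overline{p'}$, so (ii) provides two inequivalent literals whose complements lie in $\mathrm{bulk}(c')$. One of the two is outside $X$, and its complement remains in $\mathrm{bulk}(c')$.

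When the process stops, $M$ is empty and every remaining literal reaches its complement. By (i), what remains is a 2CNF formula. It consists of untouched clauses of the original formula, and all other clauses have been satisfied. So it is satisfiable exactly when the original is, and we decide it by [3]. ∎

**The algorithm for the base case.**

**Lemma 8.** *$\mathrm{Weighted}_0$ can be solved in time $2^{2^{O(d^2)}}$ times a polynomial in the size of the instance.*

*Proof.* Branch over all assignments to the fewer than $1/\alpha$ variables of weight greater than $\alpha$. On each resulting formula $H$, run the following recursive procedure. The weights are never rescaled, and fat clauses and $D$ are recomputed in each call.

1. If $H$ has a triple, return its probe from Lemma 5 with probability 1.
2. Apply Lemma 6. If it gives a distribution, return it. Otherwise keep the sets $E(c)$.
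3. Compute $Y$ by Lemma 4. For each assignment to $\mathrm{var}(Y)$, apply unit propagation. Call the result $H'=N\cup M$, where $N$ comes from the thin clauses of $H$ and $M$ from the fat ones. Use the first case that applies.
   - If $H'$ has an empty clause, this branch is unsatisfiable.
   - If $w(H')\le w(H)-\delta/4$, recurse on $H'$.
   - If an equivalence class of $N$ has weight at least $\delta/4$, branch on one of its variables and apply unit propagation. Recurse on each result that has no empty clause.
   - Otherwise decide $H'$ by Lemma 7, where $\mathrm{bulk}(c)$ consists of the unassigned literals of $c\setminus E(c)$.

If any call returns a distribution, we output it. It satisfies (b), and $w(O)\le5\delta\le\eta_0/4$. Otherwise all branches are decided, and $G$ is satisfiable exactly when one of them is.

We check that Lemma 7 applies in the last case. After unit propagation, every clause has at least two literals. The variables assigned in step 3 weigh less than $\delta/4$, so each bulk weighs at least $\delta/2$ and is nonempty. The digraph $D(N)$ is a subgraph of $D-Y$, so every pair connected in $D(N)$ is near. As $H$ has no triple, (i) follows.

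For (ii), let $p\in\mathrm{bulk}(c)$ and $p'\in\mathrm{bulk}(c')$ with $p\Rightarrow\overline{p'}$. By the choice of the sets $E$, the tuple $(c,p,c',p')$ is not a conflict. Hence $c$ and $c'$ are opposed in $H$. Both survive, so none of their clash variables has been assigned. Those outside $\mathrm{var}(E(c))\cup\mathrm{var}(E(c'))$ weigh at least $\delta/2$. Every equivalence class weighs less than $\delta/4$, so two of the corresponding literals of $c$ are inequivalent.

Each recursive call lowers the weight by at least $\delta/4$. The recursion therefore has depth at most $4/\delta$, and each call has $2^{O(1/\delta^2)}$ branches. In total there are $2^{1/\alpha+O(1/\delta^3)}=2^{2^{O(d^2)}}$ branches, each taking polynomial time. ∎

### 3.3 Solving the general case

We now turn $(j-1)$-forbidden probes into $j$-forbidden ones. A backdoor forest may have many nodes, but few of them are heavy. A heavy probe can be carried only by these few nodes, and by (a) their variables miss most of the probes we start with.

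**The scattered backdoor.** Let $w$ be a weight function of total 1, extended by zero to all variables of $F$. For $\gamma>0$, let $\mathrm{Light}_\gamma$ be the class of formulas whose components all weigh less than $\gamma$. Call a node $\nu$ *$\gamma$-heavy* if $w(F_\nu)\ge\gamma$. Let $B_\gamma$ be the set of variables $x_\nu$ of the $\gamma$-heavy inner nodes.

**Lemma 9.** *The set $B_\gamma$ has size at most $2^d/\gamma$ and is a strong backdoor of $F$ into $\text{q-Horn}\oplus\mathrm{Light}_\gamma$.*

*Proof.* The children of $\nu$ form two families of variable-disjoint formulas over $\mathrm{var}(F_\nu)$. So the nodes at level $i$ have total weight at most $2^i$. Summing over $i<d$ gives the size bound.

Let $\tau$ assign $B_\gamma$. Start from the roots, and repeatedly replace a $\gamma$-heavy inner node $\nu$ by its children for the value $\tau(x_\nu)$. This ends with variable-disjoint formulas, each of which is q-Horn or has weight less than $\gamma$. The formula $F[\tau]$ is the union of their restrictions. ∎

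**Enlarging probes.** Fix $j\ge1$ and write $\delta=\delta_j$.

**Lemma 10.** *Let $H$ be a connected part of $F$ whose variables have weight at most $\delta/(2d)$. Each probe $(T,O)$ of $H$ can be turned in polynomial time into a probe $(T',O')$ of $H$ with $w(O')\le w(O)+\delta$. Moreover, there is a set $B$ of at most $2^{d+1}/\delta$ variables, independent of the probe, such that $(T',O')$ is $j$-forbidden whenever $(T,O)$ is $(j-1)$-forbidden and $O\cap B=\emptyset$.*

*Proof.* We arrange that $T\subseteq T'$ and $O\subseteq O'$, and that

$$x_\nu\in B\ \text{ for every inner node }\nu\text{ that carries }(T',O').\tag{3}$$

Suppose first that $w(H)<\delta$. Take $(T',O')=(H,\mathrm{var}(H))$. Fix a clause of $H$, and let $B$ consist of the variables of the inner nodes containing it. Then (3) holds, and $|B|<2^d$ by Observation 1.

Now suppose that $w(H)\ge\delta$, and let $B=B_{\delta/2}$. Lemma 9 bounds its size. If $T$ has weight at least $\delta$ in $H$, keep the probe as it is. Otherwise add clauses of $H$ one at a time, each adjacent to a clause already present, until the weight is at least $\delta$. Let $T'$ be the result, and let $O'$ be the set of all variables present *before* the last addition.

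In the latter case $O\subseteq O'$ and $w(O')<\delta$. Every variable that occurs in two clauses of $T'$ lies in $O'$, so $(T',O')$ is a probe.

In both cases $T'$ has weight at least $\delta$ in $H$. If an inner node $\nu$ carries $(T',O')$, then fewer than $d$ of these variables have been assigned above $\nu$. Hence $w(F_\nu)\ge\delta-d\cdot\delta/(2d)=\delta/2$, and (3) holds.

Finally, let $(T,O)$ be $(j-1)$-forbidden with $O\cap B=\emptyset$, and let $\nu$ carry $(T',O')$. Then $\nu$ also carries $(T,O)$, so it is an inner node. By (3), $x_\nu\notin O$. By Lemma 2, a child of $\nu$ carries $(T,O)$. That child has level at most $d-j$, so $\nu$ has level at most $d-1-j$. ∎

**The algorithm for the general case.**

**Lemma 11.** *For $j\ge1$, an instance $(G,w)$ of $\mathrm{Weighted}_j$ can be solved by calling $\mathrm{Solve}_{j-1}$ on the components of at most $2^{2d/\delta_j}$ restrictions of $G$, with polynomial overhead.*

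*Proof.* Let $Z$ be the set of variables of weight greater than $\delta/(2d)$, so that $|Z|<2d/\delta$. For each assignment $\rho$ to $Z$ and each component $H$ of $G[\rho]$, call $\mathrm{Solve}_{j-1}(H)$. If all calls decide their formulas, we decide $G$: it is satisfiable exactly when, for some $\rho$, all components are.

Otherwise some call returns a distribution on probes of $H$. Apply Lemma 10 to each probe and return the resulting distribution. By (a),

$$\mathbb E[w(O')]\le\eta_{j-1}+\delta\le\eta_j/4\qquad\text{and}\qquad\Pr[O\cap B\ne\emptyset]\le\eta_{j-1}\cdot\frac{2^{d+1}}\delta=\zeta.$$

So the new probe fails to be $j$-forbidden with probability at most $j\zeta+\zeta$, which is (b). ∎

*Proof of Lemma 1.* Correctness follows by induction on $j$ from Lemmas 3, 8 and 11. Decisions are correct whether or not a backdoor forest exists, since the forest was used only to verify (b).

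The components of a restriction of $G$ have total size at most that of $G$. Hence each level of the recursion multiplies the total size of the instances by at most $2^{2^{O(d^2)}}\log n$. There are at most $d+1$ levels, and $(\log n)^{d+1}\le2^{O(d^2)}n$. So all instances together have size $2^{2^{O(d^2)}}n^2$.

We must also account for the size of the numbers. The coefficients of (2) are integers of size at most $L$. Thus each distribution from Lemma 8 has support and encoding length polynomial in $n+d$. Every later distribution arises from at most $(2^{O(d^2)}\log n)^{d+1}$ of these, by averaging and by enlarging probes. All distributions and weights therefore have encoding length $2^{O(d^3)}n^{O(1)}$. Together with Lemma 8, this gives the stated running time. ∎

## 4 Backdoor Treewidth to q-Horn

We prove Theorem 2 by dynamic programming. As in [1, 13], the point is that in a highly connected region, bounded width forces a small backdoor. We replace the troublesome subformulas by tables and pass the rest to Theorem 1. In this section, $N(U)$ denotes the open neighbourhood of $U$ in the primal graph $P$.

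A *separation* of a graph is a pair $(V_1,V_2)$ of vertex sets that cover the graph, with no edge between $V_1\setminus V_2$ and $V_2\setminus V_1$. Its *order* is $|V_1\cap V_2|$. A set $A$ is *$(s,k)$-unbreakable* if every separation of order at most $k$ has $|A\cap V_1|\le s$ or $|A\cap V_2|\le s$. We need the following weak form of a theorem of Cygan et al.

**Proposition 2** ([7]). *Given a graph and $k\ge1$, one can compute in time $2^{O(k\log k)}n^{O(1)}$ a rooted tree decomposition in which adjacent bags share at most $k$ vertices and every bag is $((k+1)^5,k)$-unbreakable in the graph.*

Put $k=t+1$ and $s=(k+1)^5$. For the analysis, let $X$ be a strong backdoor of $F$ whose torso has treewidth at most $t$. The neighbourhood of a component of $P-X$ is a clique of the torso, so it has at most $k$ vertices.

**Lemma 12.** *For every $(s,k)$-unbreakable set $A$ there is a set $C$, either empty or a component of $P-X$, with $|A\setminus C|\le3s+k$.*

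*Proof.* We may assume that $|A|>3s+k$. Take a tree decomposition of the torso of width at most $t$. Assign each vertex of $X$ to a node whose bag contains it. Assign each component of $P-X$, as a whole, to a node whose bag contains its neighbourhood. Choose a node whose removal leaves only subtrees to which at most half of $A$ is assigned, and let $S$ be its bag. Then $|S|\le k$, and each component of $P-S$ is a component of $P-X$ or contains at most half of $A$.

Suppose that each component of $P-S$ contains at most $s$ vertices of $A$. Then some union of components contains more than $s$ and at most $2s$ of them. The other components also contain more than $s$, which contradicts unbreakability. So some component $C$ contains more than $s$ vertices of $A$. Unbreakability now gives $|A\setminus C|\le s<|A|/2$, and hence $C$ is a component of $P-X$. ∎

*Proof of Theorem 2.* We may assume that $F$ has no empty clause. Apply Proposition 2 to $P$. For a node $u$, let $A_u$ be its bag. Let $V_u$ be the set of vertices that occur in the bags of its subtree but not in the bag of its parent.

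For a component $U$ of $P[V_u]$, we have $N(U)\subseteq A_u$ and $|N(U)|\le k$. Let $F_U$ consist of the clauses with a variable in $U$. The *table* of $U$ lists the assignments to $N(U)$ under which $F_U$ is satisfiable. We compute all tables from the leaves upwards. The tables at the root decide $F$.

Fix $u$ and $U$. Call the components of $P[U\setminus A_u]$ *pieces*. Each piece is a component of $P[V_{u'}]$ for a child $u'$ of $u$, so its table is known and its neighbourhood lies in $A_u$. A piece $U'$ is *tame* if $N(U')$ is a strong backdoor of $F_{U'}$, and *wild* otherwise. This can be checked with $2^k$ tests for q-Horn [6].

Let $W$ be the union of $N(U)$ and the neighbourhoods of the wild pieces. Let $F'$ be $F_U$ without the clauses that meet wild pieces. For an assignment $\rho$ to $W$, the formula $F_U[\rho]$ is satisfiable exactly when $F'[\rho]$ is satisfiable and the table of every wild piece accepts $\rho$.

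We claim that $|W|\le r:=3s+2k+k^2$ and that $F'$ has a strong backdoor of size at most $r$. Take $C$ from Lemma 12 for $A_u$. Let $B$ be the union of $A_u\setminus C$, of $N(U)$, and of the neighbourhoods of the at most $k$ pieces that meet $N(C)$. Then $|B|\le r$.

A piece that avoids $N(C)$ either lies in $C$ or has its neighbourhood in $A_u\setminus C$. So every piece not contained in $C$ has its neighbourhood in $B$. A piece $U'\subseteq C$ is tame, since all variables of $X$ that occur in $F_{U'}$ lie in $N(U')$. It follows that $W\subseteq B$.

Now assign $B$ in any way. Each tame piece not contained in $C$ leaves a q-Horn formula on its own variables. In the other clauses of $F'$, all variables of $X$ lie in $A_u\setminus C$ and have been assigned. These clauses therefore also form a q-Horn formula. The formulas are variable-disjoint, so $B$ is a strong backdoor of $F'$. This proves the claim.

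In particular, each $F'[\rho]$ has backdoor depth at most $r$. We fill the table of $U$ with at most $2^r$ applications of Theorem 1 with $d=r$. If $|W|>r$, or if one of them reports depth greater than $r$, then $X$ does not exist and we report this. Since $r$ is polynomial in $t$, the running time is as stated. ∎

## 5 Concluding Remarks

We have shown that SAT is fixed-parameter tractable in the backdoor depth and in the backdoor treewidth to q-Horn. The results cover renamable Horn formulas. They also cover backdoors under which different assignments and different components end in different classes among Horn, dual Horn and 2CNF. The arguments of Subsections 3.1 and 3.3 do not use certificates, so they apply to any other base class for which $\mathrm{Weighted}_0$ can be solved.

Several questions remain. Our dependence on the depth is doubly exponential, whereas a given backdoor forest can be evaluated in time $2^dn^{O(1)}$. It would be interesting to narrow this gap, and to obtain the linear dependence on $n$ that [10] achieves for its three classes. One may also ask whether parity constraints can be added, so that each component is either q-Horn or a system of linear equations.
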